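\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[top=3cm, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Cold ion limit of peaked solitary waves]{A short proof of the cold ion
limit for peaked solitary waves of the Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bae, Moon and Woo determined the singularities of the peaked solitary waves of
the Euler-Poisson system for ions, and proved that these waves converge in the
cold ion limit with the sharp range of H\"older exponents. We give a short,
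self-contained proof of both results. One linear differential inequality for
the power $\rho^{-3/2}$ of the density yields an explicit majorant, valid on the
whole line and uniform in the temperature. The limit then follows from dominated
convergence, with no analysis of the transition layer.
\end{abstract}

\maketitle

\section{Introduction}

When the electrons in a plasma are in thermal equilibrium, their density is the
exponential of the electric potential. Plane motions of the ions are then
governed by the Euler-Poisson system
\begin{equation}\label{EP}
\left\{
\begin{array}{l}
\partial_t\rho+\partial_x(\rho v)=0,\\
\rho(\partial_t v+v\partial_x v)+\kappa\partial_x\rho=-\rho\partial_x\phi,\\
-\partial_x^2\phi=\rho-e^{\phi}.
\end{array}
\right.
\end{equation}
The unknowns are the ion density $\rho>0$, the ion velocity $v$ and the
potential $\phi$. The parameter $\kappa\ge0$ is the ion temperature in units of
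the electron temperature, so that $\kappa=0$ describes cold ions.

The study of solitary waves of \eqref{EP} goes back to Sagdeev \cite{Sag}. Smooth
ones travel at every speed between $\sqrt{1+\kappa}$ and a critical value
$c_\kappa$, and the wave of speed $c_\kappa$ has a singular crest; see Li and
Sattinger \cite{LS} for $\kappa=0$ and Cordier, Degond, Markowich and Schmeiser
\cite{Cor} for $\kappa>0$. The small amplitude limit and the stability of the
smooth waves are studied in \cite{BK,BK2,BCM}. Periodic waves with corners were
recently constructed by Guelmame, Hmidi, Houamed and Rousset \cite{GHHR} for a
large class of nonzero pressure laws.

Bae, Moon and Woo \cite{BMW} found the precise form of the critical wave at its
crest. The velocity has a corner if $\kappa>0$ and a cusp if $\kappa=0$, and in
the second case the density is unbounded. They also proved that, despite this
change of type, the waves converge as $\kappa\to0$. Their proof, the only one we
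know of, treats separately a layer of width $\kappa^{3/4}$ around the crest, an
intermediate region and the tails, and it ends with a compactness argument. The
purpose of this note is to show that one estimate covers all three regions.

\subsection{Main results}
A solution of \eqref{EP} depending only on $\xi=x-ct$ satisfies
\begin{equation}\label{TW}
-c\rho'+(\rho v)'=0,\qquad \rho(v-c)v'+\kappa\rho'=-\rho\phi',\qquad
\phi''=e^\phi-\rho,
\end{equation}
with $'=d/d\xi$. We require that
\begin{equation}\label{far}
(\rho,v,\phi)\to(1,0,0)\quad\text{as }\xi\to-\infty.
\end{equation}

\begin{defi*}
A \emph{peaked solitary wave} is a classical solution of
\eqref{TW}--\eqref{far} on $\R\setminus\{0\}$ such that
\begin{enumerate}[(i)]
\item $\rho$, $v$ and $\phi$ are even;
\item $\rho'$, $v'$ and $\phi'$ are positive on $(-\infty,0)$;
\item the one-sided limits of $(\rho',v')$ at $0$, which may be infinite, differ;
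\item $\phi$ extends to a $C^1$ function on $\R$.
\end{enumerate}
\end{defi*}

Condition (iv) excludes a point charge at the crest. It holds for the waves
constructed in \cite{BMW}, although it is not listed in the definition given
there. Uniqueness requires it, since otherwise $(\rho,v,\phi)(|\xi|+a)$ would
qualify for every $a>0$.

For $\kappa\ge0$, the critical speed $c_\kappa$ is the root in
$(\sqrt\kappa,\infty)$ of
\begin{equation}\label{speed}
z^\kappa\big[1+(z-\sqrt\kappa)^2\big]=\kappa^{\kappa/2}e^{(z^2-\kappa)/2},
\end{equation}
where $0^0=1$. This root is unique, exceeds $\sqrt{1+\kappa}$, and is continuous
in $\kappa\ge0$ (Lemma \ref{lem:speed}). We write $\rho^*,v^*,\phi^*$ for the
suprema of $\rho,v,\phi$, and we put
\[
H(\rho)=\frac{c^2}{2}\Big(1-\frac1{\rho^2}\Big)-\kappa\ln\rho,\qquad
h(\rho)=\frac{dH}{d\rho}=\frac{c^2}{\rho^3}-\frac\kappa\rho .
\]
The next three statements are Proposition 1.1 and Theorems 1.2 and 1.3 of
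\cite{BMW}, with the addition of \eqref{Sob}.

\begin{proposition}\label{prop:ex}
For $\kappa\ge0$ and $c=c_\kappa$ there is exactly one peaked solitary wave. It
tends to $(1,0,0)$ exponentially as $|\xi|\to\infty$, and
\[
(\rho^*,v^*,\phi^*)=
\begin{cases}
\big(+\infty,\ c_0,\ c_0^2/2\big)&\text{if }\kappa=0,\\[2pt]
\big(c_\kappa/\sqrt\kappa,\ c_\kappa-\sqrt\kappa,\ H(\rho^*)\big)
&\text{if }\kappa>0.
\end{cases}
\]
\end{proposition}

\begin{theorem}\label{thm:peak}
The wave of Proposition \ref{prop:ex} behaves as follows as $\xi\to0$.
\begin{enumerate}
\item If $\kappa=0$ and $A_0:=\frac12\big(3\sqrt{c_0/2}\,\big)^{4/3}$, then
\begin{gather*}
\frac{\phi^*-\phi}{|\xi|^{4/3}}\to A_0,\qquad
\frac{|\phi'|}{|\xi|^{1/3}}\to\frac43A_0,\qquad
|\phi''||\xi|^{2/3}\to\frac49A_0,\\
\rho|\xi|^{2/3}\to\frac49A_0,\qquad
\frac{v^*-v}{|\xi|^{2/3}}\to\sqrt{2A_0}.
\end{gather*}
\item If $\kappa>0$, then $L:=\rho^*-e^{\phi^*}$ is positive,
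and\footnote{In \cite{BMW} the second quotient is written $-\phi'/(2|\xi|)$,
which is its form for $\xi>0$.}
\begin{gather*}
\lim\frac{\phi^*-\phi}{\xi^2}=\lim\frac{|\phi'|}{2|\xi|}
=\lim\frac{-\phi''}{2}=\frac L2,\\
\lim\frac{\rho^*-\rho}{|\xi|}
=\frac{(\rho^*)^2}{c_\kappa}\lim\frac{v^*-v}{|\xi|}
=\sqrt{\frac{L}{-\frac{dh}{d\rho}(\rho^*)}}.
\end{gather*}
\end{enumerate}
\end{theorem}

A subscript $\kappa$ is attached whenever the temperature varies.

\begin{theorem}\label{thm:limit}
Let $\alpha\in(0,1/3)$, $\beta\in(0,2/3)$ and $p\in[1,3/2)$. As $\kappa\to0$,
\begin{equation}\label{Hol}
\|\phi_\kappa-\phi_0\|_{C^{1,\alpha}(\R)}+\|\rho_\kappa-\rho_0\|_{L^p(\R)}
+\|v_\kappa-v_0\|_{C^\beta(\R)}\to0 .
\end{equation}
In addition, $\rho_\kappa-1\in L^p(\R)$ for every $\kappa\ge0$, and
\begin{equation}\label{Sob}
\phi_\kappa\to\phi_0\ \text{ in }W^{2,p}(\R),\qquad
v_\kappa\to v_0\ \text{ in }W^{1,2p}(\R).
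\end{equation}
\end{theorem}

\begin{remark}[Sharpness]
None of the three ranges in \eqref{Hol} can be enlarged. For $\kappa>0$,
Theorem \ref{thm:peak} shows that $\rho_\kappa$ is bounded and that
$\phi_\kappa'$ and $v_\kappa-v_\kappa^*$ are $O(|\xi|)$ at the origin. Hence the
$C^{1/3}$ seminorm of $\phi_\kappa'-\phi_0'$ is at least $4A_0/3$, as noted in
\cite{BMW}. Likewise, the $C^{2/3}$ seminorm of $v_\kappa-v_0$ is at least
$\sqrt{2A_0}$, and $\rho_\kappa-\rho_0\notin L^{3/2}(\R)$.
\end{remark}

\subsection{Strategy of the proof}
We work with the specific volume $r=1/\rho$, whose value at the crest is
$\sigma=\sqrt\kappa/c_\kappa$. After the zeros of the first integral have been
divided out, the equation for the wave on $\xi>0$ reads
\[
r'=\Gamma_\kappa(r)\,\frac{\sqrt r\,(1-r)}{r+\sigma},
\]
where $\Gamma$ is positive and jointly continuous in $(\kappa,r)$, even at
$(0,0)$. The change from a corner to a cusp is thus carried by an explicit
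factor. In the equation for $n=r^{3/2}$ this factor becomes $r/(r+\sigma)$, which
lies between $1/2$ and $1$. It follows that $n'\ge\mu(1-n)$, that is,
\[
1<\rho_\kappa(\xi)\le\big(1-e^{-\mu|\xi|}\big)^{-2/3},
\]
with $\mu>0$ independent of $\kappa\in[0,1]$. This inequality controls both the
crest and the tails. Since $\rho-1$ bounds all the other quantities, Theorem
\ref{thm:limit} reduces to dominated convergence.

Several ingredients are taken from earlier work. The first integral is Sagdeev's
pseudopotential \cite{Sag}, used in this setting in \cite{Cor,BK,BMW}. Building
peaked and cusped waves by reflecting a quadrature is standard; see
\cite{Len,GM}. The sign analysis of the pseudopotential and Lemma
\ref{lem:speed} follow \cite{BMW}. That paper also uses $(\phi^*-\phi)^{3/4}$,
an analogue of $n$, near the crest, and it obtains H\"older bounds from $L^p$
bounds on $\phi''$. What we add is the factorization uniform in $\kappa$ (Lemma
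\ref{lem:factor}) and the global majorant (Lemma \ref{lem:major}). They replace
the three lemmas, the three propositions and the compactness argument of
\cite[Section 3.2]{BMW}. No result from these references is assumed below.

Section \ref{S2} contains the two lemmas and the proof of Proposition
\ref{prop:ex}. Theorems \ref{thm:peak} and \ref{thm:limit} are proved in Section
\ref{S3}, and the appendix deals with the speed $c_\kappa$.

\section{Construction of the peaked waves}\label{S2}

From now on $c=c_\kappa$ and $\sigma=\sigma_\kappa=\sqrt\kappa/c_\kappa\in[0,1)$.
A dot denotes $d/dr$.

\subsection{Reduction to a scalar equation}
Put $r=1/\rho$. For even functions satisfying \eqref{far}, the first two
equations of \eqref{TW} are equivalent, by integration, to
\begin{equation}\label{alg}
v=c(1-r),\qquad \phi=\Phi(r):=\frac{c^2}{2}(1-r^2)+\kappa\ln r .
\end{equation}
Thus $\Phi(r)=H(1/r)$. Define
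\begin{gather*}
P(r)=\frac{c^2(r-\sigma)^2}{r},\qquad W(r)=e^{\Phi(r)}-1+P(r)-P(1),\\
b(r)=1-re^{\Phi(r)}=1-r^{1+\kappa}e^{c^2(1-r^2)/2}.
\end{gather*}
When $\kappa=0$, the logarithm in $\Phi$ is absent and $P=c^2r$. So in all cases
these functions are continuous on $[\sigma,1]$. Differentiation gives
\begin{equation}\label{der}
\dot\Phi=-r\dot P=-\frac{c^2(r^2-\sigma^2)}{r},\qquad
\dot W=\Big(e^\Phi-\frac1r\Big)\dot\Phi=b\dot P .
\end{equation}
Consequently, if \eqref{alg} holds, then
\begin{equation}\label{energy}
\Big(\frac12(\phi')^2-W(r)\Big)'=\phi'\,(\phi''-e^\phi+\rho).
\end{equation}
Equation \eqref{speed} says that
$e^{\Phi(\sigma)}=1+(c-\sqrt\kappa)^2=1+P(1)$. Together with $\Phi(1)=0$, this
gives
\begin{equation}\label{zeros}
W(\sigma)=P(\sigma)=0,\qquad W(1)=\dot W(1)=b(1)=0 .
\end{equation}

\subsection{Zeros of the pseudopotential}
Let $D=\{(\kappa,r):\kappa\ge0,\ \sigma_\kappa\le r\le1\}$.

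\begin{lemma}\label{lem:factor}
There is a continuous function $\Gamma:D\to(0,\infty)$, written
$\Gamma_\kappa(r)$ or $\Gamma(r)$, such that
\begin{equation}\label{factor}
2W(r)=c^2(1-r)^2P(r)\,\Gamma(r)^2 .
\end{equation}
Moreover, $b(\sigma)>0$ and
\begin{equation}\label{crest}
\Gamma(\sigma)=\frac{\sqrt{2b(\sigma)}}{c(1-\sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
For $r>0$, the derivative $\dot b$ has the sign of $c^2r^2-1-\kappa$. Since
$c^2>1+\kappa$, the function $b$ first decreases from $b(0)=1$ and then increases
to $b(1)=0$. It is therefore positive on some interval $[0,\hat r)$ and negative
on $(\hat r,1)$. Now $\dot W=b\dot P$ with $\dot P>0$ on $(\sigma,1)$, and $W$
vanishes at both ends of this interval. This forces $\sigma<\hat r$. Hence
$b(\sigma)>0$, and $W$, which increases and then decreases, is positive on
$(\sigma,1)$.

The quotient $Q=W/\big((1-r)^2P\big)$ is thus positive and continuous on the
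dense subset $\{\sigma_\kappa<r<1\}$ of $D$. There, by \eqref{der},
\eqref{zeros}, Cauchy's mean value theorem and Taylor's formula,
\[
Q=\frac{b(\theta_1)}{(1-r)^2}=\frac{\ddot W(\theta_2)}{2P(r)}
\qquad\text{for some }\ \sigma<\theta_1<r<\theta_2<1 .
\]
The function $b$ is jointly continuous on all of $D$, including the point
$(0,0)$, while $\ddot W$ and $P$ are jointly continuous where $r>0$. So $Q$ has a
limit, jointly in $(\kappa,r)$, at each remaining point of $D$. The first
expression shows that the limit at $(\kappa,\sigma_\kappa)$ is
$b(\sigma)/(1-\sigma)^2>0$. The second shows that the limit at $(\kappa,1)$ is
\[
\frac{\dot b(1)\dot P(1)}{2P(1)}
=\frac{(c^2-1-\kappa)(c^2-\kappa)}{2(c-\sqrt\kappa)^2}>0 .
\]
Hence $Q$ extends to a positive continuous function on $D$, and we take
$\Gamma=\sqrt{2Q}/c$.
\end{proof}

Suppose that $\phi=\Phi(r)$ and $\sigma<r<1$. By \eqref{der} and \eqref{factor},
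\begin{equation}\label{ODE}
\phi'=-\sqrt{2W(r)}\quad\Longleftrightarrow\quad
r'=\Gamma(r)\,\frac{\sqrt r\,(1-r)}{r+\sigma}.
\end{equation}
To solve this equation, set
\begin{equation}\label{X}
X(s)=\int_\sigma^s\frac{t+\sigma}{\Gamma(t)\sqrt t\,(1-t)}\,dt,
\qquad \sigma\le s<1 .
\end{equation}
The integrand is smooth and positive on $(\sigma,1)$. It is bounded near
$t=\sigma$, because $t+\sigma\le2t$, and it is not integrable near $t=1$. So $X$
is an increasing homeomorphism of $[\sigma,1)$ onto $[0,\infty)$, and its inverse
is smooth on $(0,\infty)$.

\subsection{Proof of Proposition \ref{prop:ex}}
We show that the peaked solitary wave is given by \eqref{alg} with
\begin{equation}\label{wave}
r(\xi)=1/\rho(\xi)=X^{-1}(|\xi|).
\end{equation}

\textit{Step 1: Uniqueness.} Consider any peaked solitary wave on $\xi>0$. By
(i), (ii) and \eqref{far}, we have $0<r<1$, $r'>0$ and
$\dot\Phi(r)r'=\phi'<0$. Hence $r>\sigma$. By \eqref{energy}, the quantity
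$\frac12(\phi')^2-W(r)$ is constant. The constant is zero, because $W(r)\to0$ and
$\phi\to0$ as $\xi\to\infty$. Thus \eqref{ODE} holds, which means that
$X(r(\xi))-\xi$ is constant. By (i) and (iv), $\phi'(0)=0$, so
$r(0+)\in[\sigma,1)$ is a zero of $W$. Therefore $r(0+)=\sigma$, and \eqref{wave}
follows.

\textit{Step 2: Existence.} Define $(\rho,v,\phi)$ by \eqref{wave} and
\eqref{alg}. Then \eqref{far}, (i), (ii) and the first two equations of
\eqref{TW} hold, and so does \eqref{ODE} for $\xi>0$. Since
$(\phi')^2=2W(r)>0$ for $\xi\ne0$, the Poisson equation follows from
\eqref{energy}. The function $\phi$ is continuous and $\phi'\to0$ at the origin,
which gives (iv). By \eqref{ODE},
\begin{equation}\label{slope}
r'(0+)=-r'(0-)=\frac{\Gamma(\sigma)(1-\sigma)}{2\sqrt\sigma}\in(0,+\infty],
\end{equation}
which gives (iii). The values $\rho^*,v^*,\phi^*$ are read off at $r=\sigma$.
The exponential decay is part of the next lemma. \qed

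\subsection{A uniform majorant}

\begin{lemma}\label{lem:major}
For each $K>0$ there are $\mu,C>0$ such that the wave \eqref{wave} satisfies,
for all $\kappa\in[0,K]$ and $\xi\ne0$,
\begin{gather}
0<\rho-1\le\omega(\xi):=\big(1-e^{-\mu|\xi|}\big)^{-2/3}-1,\label{major}\\
|\phi|+|\phi'|+|\phi''|+|v|^2+|v'|^2\le C\omega(\xi).\label{rest}
\end{gather}
\end{lemma}

\begin{proof}
The set $D\cap\{\kappa\le K\}$ is compact. On it, $c$ and $\Gamma$ are bounded
and $\Gamma\ge2\mu$ for some $\mu>0$. Let $n=r^{3/2}$ and $\xi>0$. From
\eqref{ODE}, $\sigma\le r$ and $1-r^{3/2}\le\frac32(1-r)$, we get
\begin{equation}\label{n}
n'=\frac32\,\Gamma(r)\,\frac{r}{r+\sigma}\,(1-r)\ge\frac32\,\mu(1-r)\ge\mu(1-n).
\end{equation}
Hence $1-n\le(1-n(0))e^{-\mu\xi}\le e^{-\mu\xi}$. This is \eqref{major}, because
$\rho=n^{-2/3}$.

Next, \eqref{alg}, \eqref{factor}, \eqref{ODE} and the Poisson equation give
\begin{gather*}
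0<\phi\le c^2(1-r),\qquad |\phi'|\le c^2\Gamma(1-r),\qquad
|\phi''|\le e^{c^2}\phi+(\rho-1),\\
|v|^2\le c^2(1-r),\qquad |v'|^2\le c^2\Gamma^2\,\frac{1-r}{r}.
\end{gather*}
Since $1-r\le(1-r)/r=\rho-1$, the bound \eqref{rest} follows from \eqref{major}.
\end{proof}

\section{Asymptotics of the peaked waves}\label{S3}

\subsection{Behavior at the crest}

\begin{proof}[Proof of Theorem \ref{thm:peak}]
By symmetry we may let $\xi\to0+$. We write $f\sim g$ when $f/g\to1$.

(1) Here $\sigma=0$ and $b(0)=1$, so $\Gamma(0)=\sqrt2/c$ by \eqref{crest}. The
equality in \eqref{n} gives $n'\to3/(\sqrt2\,c)$. Hence
\[
cr\sim a\,\xi^{2/3},\qquad a:=\big(3\sqrt{c/2}\,\big)^{2/3}=\sqrt{2A_0},\qquad
\frac ca=\frac29a^2=\frac49A_0 .
\]
The limits for $v^*-v=cr$, for $\phi^*-\phi=(cr)^2/2$ and for $\rho=c/(cr)$
follow at once. Finally, $-\phi''=\rho-e^\phi\sim\frac49A_0\xi^{-2/3}$, and
integration from $0$ gives $-\phi'\sim\frac43A_0\xi^{1/3}$.

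(2) Here $-\phi''\to L=b(\sigma)/\sigma>0$. Integrating twice from $0$, we obtain
the limits for $\phi'$ and $\phi$. By \eqref{slope} and \eqref{crest},
$c\,r'(0+)=\sqrt{L/2}$. Therefore
\[
v^*-v=c(r-\sigma)\sim\sqrt{L/2}\;\xi,\qquad
\rho^*-\rho=\frac{r-\sigma}{r\sigma}\sim\frac{(\rho^*)^2}{c}\sqrt{L/2}\;\xi .
\]
This is the assertion, since $\kappa=c^2/(\rho^*)^2$ gives
$-\frac{dh}{d\rho}(\rho^*)=2c^2/(\rho^*)^4$.
\end{proof}

\subsection{The cold ion limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $\mu$ and $\omega$ be as in Lemma \ref{lem:major} with $K=1$, so that
$\Gamma\ge2\mu$ for $\kappa\le1$.

\textit{Step 1: Pointwise convergence.} Fix $s\in(0,1)$. On $(\sigma_\kappa,s)$
the integrand in \eqref{X} is at most $1/(\mu(1-s))$. As $\kappa\to0$, we have
$\sigma_\kappa\to0$, and the integrand converges at each $t\in(0,s)$ by Lemma
\ref{lem:factor}. Hence $X_\kappa(s)\to X_0(s)$. If $\xi\neq0$ and
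$0<s_1<r_0(\xi)<s_2<1$, it follows that $X_\kappa(s_1)<|\xi|<X_\kappa(s_2)$ for
small $\kappa$, that is, $s_1<r_\kappa(\xi)<s_2$. Thus
$r_\kappa(\xi)\to r_0(\xi)>0$. By \eqref{alg}, \eqref{ODE} and the Poisson
equation, each of $\rho_\kappa$, $v_\kappa$, $v_\kappa'$, $\phi_\kappa$,
$\phi_\kappa'$, $\phi_\kappa''$ converges to its counterpart for $\kappa=0$ at
every $\xi\ne0$.

\textit{Step 2: Dominated convergence.} The function $\omega$ is
$O(|\xi|^{-2/3})$ at the origin and decays exponentially, so $\omega\in L^p(\R)$
for $1\le p<3/2$. The same holds for any $K$, whence $\rho_\kappa-1\in L^p(\R)$
for all $\kappa\ge0$. By Step 1 and \eqref{major}--\eqref{rest}, the functions
$\rho_\kappa-1$, $\phi_\kappa$, $\phi_\kappa'$, $\phi_\kappa''$ converge in
$L^p(\R)$, and $v_\kappa$, $v_\kappa'$ converge in $L^{2p}(\R)$. These classical
derivatives are also weak derivatives on $\R$, because $\phi_\kappa$,
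$\phi_\kappa'$ and $v_\kappa$ are continuous at $0$. This proves \eqref{Sob} and
the convergence of the density.

\textit{Step 3: H\"older norms.} For continuous $f\in W^{1,q}(\R)$ with
$1<q<\infty$, H\"older's inequality gives
\[
|f(x)-f(y)|\le\|f'\|_{L^q}|x-y|^{1-1/q},\qquad
\|f\|_{L^\infty}\le\|f\|_{L^q}+\|f'\|_{L^q}.
\]
So \eqref{Sob} implies that $\phi_\kappa\to\phi_0$ in $C^{1,1-1/p}(\R)$ and
$v_\kappa\to v_0$ in $C^{1-1/(2p)}(\R)$ for every $p\in(1,3/2)$. The two
exponents increase to $1/3$ and $2/3$ as $p\to3/2$, and \eqref{Hol} follows.
\end{proof}

\begin{remark}[Transition layer]
The layer played no role above, but its shape can be read from \eqref{X}. Fix
$y>1$. The density equals $\rho_\kappa^*/y$ at $|\xi|=X_\kappa(\sigma y)$.
Rescaling the integration variable by $\sigma$ and using
$\Gamma_0(0)=\sqrt2/c_0$, we find, as $\kappa\to0$,
\[
\frac{X_\kappa(\sigma y)}{\kappa^{3/4}}
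=\frac1{c_\kappa^{3/2}}\int_1^y
\frac{(t+1)\,dt}{\Gamma_\kappa(\sigma t)\sqrt t\,(1-\sigma t)}
\to\frac13\sqrt{\frac2{c_0}}\,\big(y^{3/2}+3y^{1/2}-4\big).
\]
This recovers the width $\kappa^{3/4}$ found in \cite{BMW} and gives the limiting
profile inside the layer.
\end{remark}

\section{Appendix}

\begin{lemma}\label{lem:speed}
For each $\kappa\ge0$, equation \eqref{speed} has exactly one root $c_\kappa$ in
$(\sqrt\kappa,\infty)$. It satisfies $c_\kappa>\sqrt{1+\kappa}$ and depends
continuously on $\kappa\in[0,\infty)$.
\end{lemma}

\begin{proof}
With the convention $0\ln0=0$, the positive roots of \eqref{speed} are the zeros
of
\[
f_\kappa(z)=\ln\big(1+(z-\sqrt\kappa)^2\big)-\frac{z^2-\kappa}{2}
+\kappa\ln z-\frac\kappa2\ln\kappa .
\]
We have $f_\kappa(\sqrt\kappa+)=0$, $f_\kappa(+\infty)=-\infty$, and
\[
\frac{df_\kappa}{dz}
=\frac{(z-\sqrt\kappa)^2(1+\kappa-z^2)}{z\big(1+(z-\sqrt\kappa)^2\big)} .
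\]
So $f_\kappa$ is positive on $(\sqrt\kappa,c_\kappa)$ and negative on
$(c_\kappa,\infty)$ for a unique $c_\kappa>\sqrt{1+\kappa}$. Suppose that
$\sqrt\kappa<z_1<c_\kappa<z_2$. The strict inequalities $\sqrt\kappa<z_1$ and
$f_\kappa(z_1)>0>f_\kappa(z_2)$ persist for all $\kappa'\ge0$ near $\kappa$. Hence
$z_1<c_{\kappa'}<z_2$ for such $\kappa'$, which proves continuity.
\end{proof}

\end{document}
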